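\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,paralist,indentfirst,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\rl}{\bar{\lambda}}
\newcommand{\rmu}{\bar{\mu}}
\newcommand{\sfZ}{\mathsf{Z}}

\begin{document}

\title{A Bijective Proof of the Multi-Bernoulli Form\\ for Directed FCFS Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents and goods of finitely many types arrive in one i.i.d.\ sequence. Each good goes to the longest waiting compatible agent, or is lost if there is none. Weiss proved that two detailed Markov chains of this model have stationary probabilities proportional to products of type frequencies, determined their states, and deduced matching rates and delays. We give a short self-contained proof. When the whole exchanged past is kept in the state, a matching step is a bijection which only permutes the items, so it preserves product measure. The bijection drives one chain and its inverse drives the other. Reversibility, on which the original proof rests, becomes a consequence.
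\end{abstract}

\begin{quotation}
\begin{compactitem}[ ]
\item \ref{sec.intro}. Introduction
\item \ref{sec.model}. The Model and the Detailed Markov Chains
\item \ref{sec.main}. An Invertible Step and the Multi-Bernoulli Distribution
\item \ref{sec.rates}. Calculation of Matching Rates and Delays
\item \ref{sec.integers}. Matching over the Integers, and Reversibility
\item \ref{sec.example}. An Illustrative Example
\end{compactitem}
\end{quotation}

\section{Introduction}
\label{sec.intro}

In many service systems the supply arrives at random, just as the demand does. Patients on a transplant list wait for organs, and an organ which suits none of them cannot be stored. Drivers wait for ride requests, and a request which no driver can take goes elsewhere. In such two sided queues one wants to know who is matched with whom, and after how long.

Directed FCFS bipartite matching is a discrete model of this situation. Agents and goods form a single i.i.d.\ sequence, and a bipartite graph says which types are compatible. Agents wait, goods do not, and priority is first come first served (FCFS). The model is due to Adan, Kleiner, Righter and Weiss \cite{akrw}. They gave a product form for the list of waiting agents, constructed the matching over all the integers, and proved a reversibility theorem. On these three results Weiss \cite{weiss} built the following:
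\begin{compactitem}[-]
\item Two detailed Markov chains, $U$ and $W$, have a \emph{multi-Bernoulli} stationary distribution: the probability of a state is an explicit constant times the product of the frequencies of its letters.
\item The possible states are described by a simple exclusion rule.
\item Matching rates and delay distributions can be written explicitly.
\end{compactitem}
The first two statements (Theorems 4 and 5 in the arXiv version of \cite{weiss}) are the main result, and the third follows from them. Our contribution is a simpler proof:
\begin{compactitem}[-]
\item We prove the main result in full, for both chains, with the state spaces and the normalizing constant (Section \ref{sec.main}). We use no earlier result on matchings or queues.
\item We read off the product form, the matching rates and the delays (Section \ref{sec.rates}).
\item We derive the stationary matching over the integers and its reversibility as consequences (Section \ref{sec.integers}).
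\end{compactitem}

We first place the argument in the literature. FCFS matching of two infinite sequences goes back to Caldentey, Kaplan and Weiss \cite{ckw}, and its matching rates were found by Adan and Weiss \cite{aw}. The exchange of matched items, the detailed chains and the multi-Bernoulli form originate with Adan, Bu\v{s}i\'c, Mairesse and Weiss \cite{abmw}. So does the observation that exchanging and reversing a perfectly matched block leaves its probability unchanged. The proof in \cite{weiss} follows their plan. It uses the reversibility theorem, which needs the product form and a coupling construction, to identify the time reversal of $U$. It then compares forward and reversed transition probabilities in four cases, as in Kelly's lemma \cite{kelly}. Finally it builds, for each claimed state, an arrival sequence which produces that state.

The closest other proof is that of Moyal, Bu\v{s}i\'c and Mairesse \cite{mbm} for non-bipartite graphs. It applies Kelly's lemma without first constructing a matching over the integers, but it too compares transition probabilities and builds arrival sequences. The product form for the waiting agents alone, found for redundancy queues in \cite{gardner}, has a short proof by partial balance for order independent queues \cite{bkk}; see \cite{gr,comte}. That proof does not treat the chains $U$ and $W$.

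Two general ideas in our proof are also borrowed. Solving a Markov chain by lifting it to a larger and simpler system is familiar from random juggling \cite{warrington,abcn}. Invertible maps which preserve a product measure underlie Burke's theorem and its relatives \cite{ko,cs}. What we add is the particular lift that makes a step of FCFS matching invertible. With it no transition probability has to be calculated, and recurrence replaces the construction of arrival sequences.

Section \ref{sec.model} defines the model and the chains. Section \ref{sec.main} contains the whole proof, which consists of one bijection and one geometric summation. Sections \ref{sec.rates} and \ref{sec.integers} draw consequences, and Section \ref{sec.example} shows the bijection on an example. We do not revisit the light and heavy traffic limits of \cite{weiss}.

\section{The Model and the Detailed Markov Chains}
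\label{sec.model}

The definitions are those of \cite{akrw,weiss}. Let $\cC$ and $\cS$ be finite sets of agent types and good types, and let $\cG\subseteq\cS\times\cC$ be the set of compatible pairs. The types have positive rates $\lambda_c$ and $\mu_s$, with totals $\rl$ and $\rmu$. The items $z^1,z^2,\ldots$ are i.i.d.\ with distribution
\[
p(c)=\frac{\lambda_c}{\rl+\rmu},\qquad p(s)=\frac{\mu_s}{\rl+\rmu},\qquad c\in\cC,\ s\in\cS .
\]
Throughout, ``i.i.d.'' means i.i.d.\ with distribution $p$.

\paragraph{Notation}
For $C\subseteq\cC$, let $\cS(C)$ be the set of good types compatible with some type in $C$. We write $\lambda_C$ and $\mu_S$ for sums of rates over $C$ and $S$. A letter in a word is either \emph{plain} ($c,s$) or carries a tilde ($\tc,\ts$). The \emph{weight} $p(u)$ of a word $u$ is the product of the probabilities of its letters, ignoring tildes, and $p(\emptyset)=1$. The length of $u$ is $|u|$. The word $u^*$ is $u$ written backwards, with plain and tilde letters interchanged, so $p(u^*)=p(u)$.

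\begin{definition}[Stability condition]
The system is stable if
\begin{equation}
\label{eqn.stable}
\lambda_C<\mu_{\cS(C)}\qquad\text{for every nonempty } C\subseteq\cC .
\end{equation}
\end{definition}
We assume (\ref{eqn.stable}) from now on. In particular, every agent type has a compatible good type.

\begin{definition}[Directed FCFS matching]
The items are read from left to right. An agent waits until it is matched. A good is matched with the earliest waiting compatible agent, and is lost if there is none.
\end{definition}
While an agent waits, each compatible good goes either to it or to an earlier agent. So the matching can also be built agent by agent:
\begin{itemize}
\item[(A)] Each agent takes the first later compatible good which is not taken by an earlier agent.
\end{itemize}
It follows that almost surely every agent is matched.

\begin{definition}[Detailed chains]
If no agent is waiting after item $N$, then $U(N)=W(N)=\emptyset$. Otherwise:
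\begin{compactitem}[-]
\item Exchange the positions of the two items in each matched pair whose good is in a position $\le N$. Then $U(N)$ lists the items from the first waiting agent to position $N$, with tildes on all but the waiting agents.
\item Instead, exchange each matched pair whose agent is in a position $\le N$, and put tildes on the agents thus moved beyond $N$. Then $W(N)$ lists the items from position $N+1$ to the last tilde.
\end{compactitem}
\end{definition}

These words evolve by the following rules, the second of which is a restatement of (A).
\begin{itemize}
\item[(U)] Append the next item to the word. If it is an agent, leave it plain. If it is a good, exchange it with the leftmost compatible plain agent and put tildes on both; if there is no such agent, just put a tilde on the good. Delete the leading tilde letters.
\item[(W)] Continue the word by all the items that follow it, and remove the first letter. If that letter is a plain agent $c$, replace the first good compatible with $c$ by $\tc$. Keep the letters up to the last tilde (none, if there is no tilde).
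\end{itemize}
In both rules the new items are i.i.d.\ and independent of the history of the process. For (W) this holds because $N+|W(N)|$ is a stopping time by which $W(0),\ldots,W(N)$ are known: it is the first time $\ge N$ at which all agents among $z^1,\ldots,z^N$ have been matched. Hence $U$ and $W$ are Markov chains. We write $P_U$ and $P_W$ for the transition probabilities given by the two rules, which make sense whether or not the starting word can be reached from $\emptyset$.

\begin{definition}[Admissible words]
A word in the letters $c,\tc,\ts$ is admissible if it is empty, or if it begins with a plain agent and no good in it lies to the right of a compatible plain agent. The set of admissible words is $\A$.
\end{definition}
Accordingly, $\A^*=\{u^*:u\in\A\}$ consists of $\emptyset$ and the words in the letters $c,\tc,s$ which end with some $\tc$ and have no good to the left of a compatible $\tc$.

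We use the following textbook facts on countable Markov chains \cite{norris}. A state with positive mass under a stationary probability distribution is positive recurrent. A recurrent state can be reached from every state to which it leads. An \emph{ergodic} chain, meaning an irreducible, aperiodic and positive recurrent one, has a unique stationary distribution, to which its marginal laws and its empirical frequencies converge.

\section{An Invertible Step and the Multi-Bernoulli Distribution}
\label{sec.main}

Rule (U) loses information when it deletes the leading letters. We therefore keep them all, and mark the waiting agents.

\begin{definition}[Configurations]
A configuration $\xi=(\omega,M)$ consists of a sequence of types $\omega=(\omega_n)_{n\in\mathbb{Z}}$, in which every type occurs at infinitely many negative positions, and a finite set $M$ of marked positions $\le0$, all holding agents, such that
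\begin{equation}
\label{eqn.rule}
\text{no good in a position $\le 0$ is to the right of a compatible marked agent.}
\end{equation}
\end{definition}

Let $\mathbb{P}$ be the law of an i.i.d.\ sequence $\omega$. On the set $\Omega$ of configurations we use $\mathbb{P}$ for the types and counting measure for the marks:
\[
\nu(E)=\sum_M \mathbb{P}\{\omega:(\omega,M)\in E\},\qquad E\subseteq\Omega\text{ measurable}.
\]
Let $u(\xi)\in\A$ be the word in positions $\min M,\ldots,0$, with tildes on the unmarked items; it is $\emptyset$ if $M$ is empty. For $u\in\A$, the condition $u(\xi)=u$ fixes $M$ and $|u|$ coordinates of $\omega$, and (\ref{eqn.rule}) does not restrict the other coordinates. Thus
\begin{equation}
\label{eqn.fibre}
\begin{array}{l}
\nu\{u(\xi)=u\}=p(u),\text{ and given $u(\xi)=u$,}\\
\text{the coordinates of $\omega$ outside the word are i.i.d.}
\end{array}
\end{equation}

The \emph{forward step} $T$ acts on the item in position $1$ as follows, and then shifts all items and marks one place to the left.
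\begin{compactitem}
\item[(a)] An agent is marked.
\item[(b)] A good with no compatible marked agent is left alone.
\item[(c)] Any other good is exchanged with the leftmost compatible marked agent, and that mark is removed.
\end{compactitem}
The \emph{backward step} $R$ acts on the item in position $0$ as follows, and then shifts all items and marks one place to the right.
\begin{compactitem}
\item[(a$'$)] A marked agent loses its mark.
\item[(b$'$)] A good is left alone.
\item[(c$'$)] An unmarked agent is exchanged with the nearest compatible good on its left, and is marked in its new position.
\end{compactitem}

\begin{proposition}
\label{prop.bijection}
$T$ and $R$ are mutually inverse bijections of $\Omega$, and they preserve $\nu$.
\end{proposition}
\begin{proof}
Cases (a) and (a$'$) respect (\ref{eqn.rule}) and undo each other. So do (b) and (b$'$), since (\ref{eqn.rule}) allows a good in position $0$ exactly when no marked agent is compatible with it. Cases (c) and (c$'$) have the form
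\[
a\;c^\bullet\;b\mid s\;\cdots\qquad\longleftrightarrow\qquad a\;s\;b\;c\mid\cdots .
\]
Here $c$ and $s$ are compatible, the bullet is a mark, the bar follows position $0$, and $a$ and $b$ are a left-infinite and a finite string, possibly with marks. Consider three conditions:
\begin{compactenum}[(i)]
\item in the string $ab$ no good is to the right of a compatible marked agent;
\item no good in $b$ is compatible with $c$;
\item no marked agent in $a$ is compatible with $s$.
\end{compactenum}
On the left side, (i) and (ii) say that (\ref{eqn.rule}) holds, and (iii) says that $T$ selects the displayed $c$. On the right side, (i) and (iii) say that (\ref{eqn.rule}) holds, and (ii) says that $R$ selects the displayed $s$. So (c) and (c$'$) also respect (\ref{eqn.rule}) and undo each other.

Partition $\Omega$ into countably many sets according to $M$, the case of $T$, and the exchanged position if there is one. On each set, $T$ replaces $M$ by a fixed set of marks and applies a fixed permutation to the coordinates of $\omega$. Permutations of coordinates preserve $\mathbb{P}$, and the images of these sets again partition $\Omega$. Hence $T$ preserves $\nu$, and so does its inverse.
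\end{proof}

Next we find the total mass of $\nu$, grouping words by first appearances as in \cite{aw,weiss}. Cut an admissible word just before the first plain occurrence of each agent type. Let $Y(u)$ be the list of the first letters of the pieces, and let $D_1(u),D_2(u),\ldots$ be the lengths of the pieces. For a list $\bC=(C_1,\ldots,C_k)$ of distinct agent types, put
\[
\Delta_l=\mu_{\cS(\{C_1,\ldots,C_l\})}-\lambda_{\{C_1,\ldots,C_l\}},\qquad
\delta_l=\frac{\Delta_l}{\rl+\rmu},\qquad l=1,\ldots,k .
\]
By (\ref{eqn.stable}), $0<\delta_l<1$.

\begin{proposition}
\label{prop.mass}
The admissible words with $Y(u)=\bC$ and piece lengths $d_1,\ldots,d_k\ge1$ have total weight $\prod_{l=1}^k p(C_l)(1-\delta_l)^{d_l-1}$. Consequently $\nu(\Omega)=\sum_{u\in\A}p(u)=1/B<\infty$, where
\begin{equation}
\label{eqn.B}
\frac1B=\sum_{k=0}^{|\cC|}\ \sum_{\substack{(C_1,\ldots,C_k)\\ \text{distinct}}}\ \prod_{l=1}^k
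\frac{\lambda_{C_l}}{\mu_{\cS(\{C_1,\ldots,C_l\})}-\lambda_{\{C_1,\ldots,C_l\}}}
\end{equation}
and the term $k=0$ is $1$.
\end{proposition}
\begin{proof}
Let $C=\{C_1,\ldots,C_l\}$. Piece $l$ begins with $C_l$. Each further letter in it is chosen freely among all the $\tc$, the plain $c\in C$, and the $\ts$ with $s\notin\cS(C)$. These letters have total weight
\[
\frac{\rl+\lambda_C+\rmu-\mu_{\cS(C)}}{\rl+\rmu}=1-\delta_l ,
\]
which proves the first claim. Summing over $d_l$ turns factor $l$ into $p(C_l)/\delta_l=\lambda_{C_l}/\Delta_l$, and summing over $\bC$ gives (\ref{eqn.B}).
\end{proof}

\begin{theorem}[Multi-Bernoulli Form and State Spaces; Weiss \cite{weiss}]
\label{thm.main}
Under (\ref{eqn.stable}) the chains $U$ and $W$ are ergodic, and their sets of possible states are exactly $\A$ and $\A^*$. With $B$ as in (\ref{eqn.B}), their stationary distributions are
\[
\pi_U(u)=B\,p(u),\quad u\in\A,\qquad\qquad \pi_W(w)=B\,p(w),\quad w\in\A^* .
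\]
\end{theorem}
\begin{proof}
The passage from $u(\xi)$ to $u(T\xi)$ is rule (U), with next item $\omega_1$. Now read $\omega_0,\omega_{-1},\ldots$ in this order, writing the marks as tildes. This sequence begins with $u(\xi)^*$, and the passage from $u(\xi)^*$ to $u(R\xi)^*$ is rule (W), with the rest of the sequence as the continuation. By (\ref{eqn.fibre}) the new items are i.i.d.\ given the word, in both cases. Hence $\A$ is closed under $P_U$ and $\A^*$ is closed under $P_W$, and by Proposition \ref{prop.bijection}, for every $v\in\A$,
\begin{align*}
\sum_{u\in\A}p(u)P_U(u,v)&=\nu\{u(T\xi)=v\}=p(v),\\
\sum_{u\in\A}p(u^*)P_W(u^*,v^*)&=\nu\{u(R\xi)=v\}=p(v^*).
\end{align*}
By Proposition \ref{prop.mass}, $Bp$ is therefore a stationary probability distribution for $U$ on $\A$ and for $W$ on $\A^*$. It is strictly positive, so all these words are positive recurrent.

Every word leads to $\emptyset$. Indeed, a word of length $K$ has at most $K$ plain agents. If it is followed by a run of goods containing each type $K$ times, all these agents are matched by the end of the run, and either chain is then at $\emptyset$. By recurrence, every word can in turn be reached from $\emptyset$. So the chains are irreducible, with state spaces $\A$ and $\A^*$. They are aperiodic because a good leaves $\emptyset$ unchanged.
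\end{proof}

\section{Calculation of Matching Rates and Delays}
\label{sec.rates}

The performance measures now follow as in \cite{weiss}. Let $X(N)$ be the ordered list of the types of the waiting agents, that is, the plain letters of $U(N)$.

\begin{corollary}[Product Forms]
\label{cor.product}
In steady state, $X(N)$ and $Y=Y(U(N))$ have the distributions
\[
\pi_X(c^1,\ldots,c^L)=B\prod_{l=1}^L\frac{\lambda_{c^l}}{\mu_{\cS(\{c^1,\ldots,c^l\})}},
\qquad
\pi_Y(\bC)=B\prod_{l=1}^k\frac{\lambda_{C_l}}{\Delta_l}.
\]
Given $Y=\bC$, the lengths $D_1,\ldots,D_k$ are independent, and $D_l$ is geometric on $\{1,2,\ldots\}$ with parameter $\delta_l$.
\end{corollary}
\begin{proof}
The plain letter $c^l$ is followed by an arbitrary string of tilde letters, taken from a set of total weight $1-\mu_{\cS(\{c^1,\ldots,c^l\})}/(\rl+\rmu)$. Summing over these strings gives $\pi_X$. The other claims are Theorem \ref{thm.main} combined with Proposition \ref{prop.mass}.
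\end{proof}

\begin{definition}[Matching Rates and Delays]
For $(s,c)\in\cG$, let $r_{s,c}$ be the long run fraction of goods which have type $s$ and are matched with type $c$. Let $r_{s,\emptyset}$ be the fraction which have type $s$ and are lost. The delay $L_{s,c}$ has the long run distribution of the distance between the two items of an $(s,c)$ match.
\end{definition}

Let $F(s,c)$ be the set of lists $\bC$ whose first entry compatible with $s$ is $c$, and for such a list let $l$ be the index with $C_l=c$. Let $F(s,\emptyset)$ be the set of lists with no entry compatible with $s$, including the empty list.

\begin{theorem}[Matching Rates and Delays; Weiss \cite{weiss}]
\label{thm.rates}
We have
\[
r_{s,c}=\frac{\mu_s}{\rmu}\sum_{\bC\in F(s,c)}\pi_Y(\bC),\qquad
r_{s,\emptyset}=\frac{\mu_s}{\rmu}\sum_{\bC\in F(s,\emptyset)}\pi_Y(\bC),
\]
and, for $|\sfZ|\le1$,
\[
E\big(\sfZ^{L_{s,c}}\big)=\frac{\mu_s}{\rmu\,r_{s,c}}\sum_{\bC\in F(s,c)}\pi_Y(\bC)
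\prod_{h=l}^k\frac{\delta_h\sfZ}{1-(1-\delta_h)\sfZ}.
\]
\end{theorem}
\begin{proof}
The item $z^{N+1}$ is independent of $U(N)$, and given that it is a good, it has type $s$ with probability $\mu_s/\rmu$. It is then lost if $Y\in F(s,\emptyset)$. If $Y\in F(s,c)$, it is matched with the first letter of piece $l$, at distance $D_l+\cdots+D_k$. Corollary \ref{cor.product} gives the formulas in steady state. They are also long run frequencies, since $(U(N),z^{N+1})$ is an ergodic chain.
\end{proof}

So the delay is a mixture of sums of independent geometric variables. The component $\bC$ has mean $\sum_{h=l}^k 1/\delta_h$ and variance $\sum_{h=l}^k(1-\delta_h)/\delta_h^2$. If the items arrive in a Poisson process of rate $\rl+\rmu$, the waiting time is the same mixture with $D_h$ replaced by an exponential variable of rate $\Delta_h$.

The statement above corrects two slips in the arXiv version of \cite{weiss}. There the sum for $r_{s,\emptyset}$ omits the empty list, and the factors of the product are indexed by $l$ in place of $h$.

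\section{Matching over the Integers, and Reversibility}
\label{sec.integers}

In \cite{weiss} the stationary chains are realized on a doubly infinite sequence, by means of the uniqueness and reversibility theorems of \cite{akrw}. We did not need this realization, but it follows by iterating $T$ in both directions. The comparison of matchings below is the monotonicity argument of Loynes \cite{loynes}. Call $N$ an \emph{empty time} of a matching if no agent is waiting after item $N$.

\begin{theorem}[Stationary Matching and Reversibility; compare \cite{akrw}]
\label{thm.integers}
Let $(z^n)_{n\in\mathbb{Z}}$ be i.i.d.\ and assume (\ref{eqn.stable}).
\begin{compactenum}[(i)]
\item Almost surely there is exactly one directed FCFS matching with arbitrarily early empty times. It covers all agents, and it is the limit as $k\to\infty$ of the matchings started empty at time $-k$. Its processes $U$ and $W$ are the stationary chains of Theorem \ref{thm.main}.
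\item The sequence $(\tz^n)$ obtained by exchanging all its matched pairs is i.i.d. The same pairs form the directed FCFS matching of $(\tz^n)$ in reversed time.
\end{compactenum}
\end{theorem}
\begin{proof}
(i) Draw $\xi$ from the probability measure $B\nu$. The sequence $\xi(N)=T^N\xi$, $N\in\mathbb{Z}$, is stationary. Let $z^{N+1}$ be the item in position $1$ of $\xi(N)$. For each $N$, the items $z^{N+1},z^{N+2},\ldots$ are the positive coordinates of $\xi(N)$, so by (\ref{eqn.fibre}) they are i.i.d.\ and independent of $u(\xi(N))$. Thus $z$ has the required law. The exchanges made by $T$ form a directed FCFS matching of $z$, with $U(N)=u(\xi(N))$. By Theorem \ref{thm.main}, the probability that an interval contains no empty time tends to $0$ as its length grows. So there are arbitrarily early and arbitrarily late empty times, and all agents are matched.

Suppose that two sets of waiting agents satisfy $Q\subseteq Q'$. The inclusion persists when both receive the same item, because an agent of $Q$ which is the earliest compatible one in $Q'$ is also the earliest in $Q$. Hence, if one matching of $z$ is empty at time $m$ and another at time $n\ge m$, then both are empty at $n$ and they agree afterwards. This proves uniqueness and the limit statement. In particular $U$ and $W$ are almost sure limits of ergodic chains started at time $-k$, so they are the stationary chains.

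(ii) An unmarked item in a position $j\le0$ of $\xi(N)$ is never exchanged again, so it is $\tz^{N+j}$. By (\ref{eqn.fibre}), the sequence $(\tz^m)_{m\le n}$ is therefore i.i.d.\ conditional on the event $|U(n+k)|\le k$. The probability of this event tends to $1$ as $k\to\infty$, and $n$ is arbitrary, so $\tz$ is i.i.d.

The marks of $\xi(N)$ occupy the places of exactly those goods of $\tz$, up to position $N$, which are paired with agents of $\tz$ beyond $N$. Since $\xi(N-1)=R\xi(N)$, case (c$'$) shows that an agent $\tz^N$ is paired with the nearest compatible good on its left which is not paired with an agent beyond $N$. This is rule (A) in reversed time, and it determines the matching on each finite block between empty times.
\end{proof}

The uniqueness statement quoted in \cite{weiss} has no condition on empty times, but some such condition is needed. Take one agent type and one good type, and let $q(N)$ be the number of waiting agents in the matching above. Let $V$ be the walk with $V(0)=0$ which rises by one at each agent and falls by one at each good. For any integer $K>q(0)$, the sequence $\max(q(N),K+V(N))$ obeys the same queue recursion as $q$. It defines another FCFS matching which covers all agents.

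\section{An Illustrative Example}
\label{sec.example}

We use the system of \cite[Section 8]{weiss}, with three types on each side and
\[
\cG=\{(s_1,c_1),(s_1,c_2),(s_2,c_1),(s_2,c_3),(s_3,c_2),(s_3,c_3)\}.
\]
One forward step is
\[
\cdots\;c_1^\bullet\;s_3\;c_3\;c_2^\bullet\;c_1\mid s_2\;\cdots
\qquad\stackrel{T}{\longmapsto}\qquad
\cdots\;s_2\;s_3\;c_3\;c_2^\bullet\;c_1\;c_1\mid\cdots .
\]
The chain $U$ moves from $(c_1,\ts_3,\tc_3,c_2,\tc_1)$ to $(c_2,\tc_1,\tc_1)$. The new word has infinitely many possible predecessors, because it has forgotten the letters $s_2,s_3,c_3$. The new configuration has only one. Under $R$ the last $c_1$ moves left, passes the incompatible good $s_3$, and is exchanged back with $s_2$.

With $\lambda=(0.21,0.35,0.14)$ and $\mu=(0.3,0.3,0.4)$, the lists of lengths $0,1,2,3$ contribute approximately $1$, $1.7885$, $1.5484$ and $0.9644$ to (\ref{eqn.B}), so $B\approx0.1886$. A good of type $s_1$ is lost when $Y$ is empty or equals $(c_3)$. Hence
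\[
r_{s_1,\emptyset}=0.3\,B\Big(1+\frac{0.14}{0.7-0.14}\Big)\approx0.071 .
\]
Similarly $r_{s_2,\emptyset}\approx0.113$ and $r_{s_3,\emptyset}\approx0.116$. All three values agree with the table in \cite{weiss}.

\end{document}
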